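\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{A short proof of the localisability theorem\\ for multistable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\bf 1}}
\newcommand{\E}{{\sf E}}
\newcommand{\X}{{\sf X}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\F}{{\cal F}}
\newenvironment{pf}{\noindent{\it Proof.}}{\ \rule{1ex}{1ex}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of all three parts of the theorem of Falconer
and L\'evy V\'ehel on the localisability and strong localisability of
multistable processes. An elementary moment inequality replaces the analysis
of characteristic functions, and one algebraic identity replaces the study of
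difference quotients. Two of the original smoothness hypotheses turn out to
be unnecessary, and the method also gives a criterion at points where the
stability index is $1$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof that multistable processes
have their intended local form.

A multistable process resembles an $\alpha(u)$-stable process near each time
$u$, so that the intensity of its jumps can change as time passes. Falconer and
L\'evy V\'ehel \cite{FL} obtained such processes as diagonals $Y(t)=X(t,t)$ of
random fields
$$X(t,v)=\sum_{(\X,\Y)\in\Pi}f(t,v,\X)\,\Y^{<-1/\alpha(v)>},$$
where $\Pi$ is a Poisson process and $y^{<s>}={\rm sign}(y)|y|^{s}$. Their main
result \cite[Theorem 9.2]{FL} gives conditions for $Y$ to have the same scaling
limit at $u$ as the stable process $X(\cdot,u)$. Part (a) concerns finite
dimensional distributions. Parts (b) and (c) concern convergence in function
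space, for $\alpha(u)<1$ and $\alpha(u)>1$ respectively.

The proof in \cite{FL} bounds moments of Poisson sums by estimating a
characteristic function, deducing a tail bound and integrating it. Part (c)
also requires a calculus lemma on difference quotients and four separate
increment estimates for $(X(t,v)-X(t,u))/(v-u)$. Later work has specialised the
theorem or changed the construction. It is applied to moving averages in
\cite{FLL}. An analogue of part (a) for Ferguson--Klass--LePage series is
proved in \cite{LL}, by a longer argument using the three series theorem, and a
different class of processes, defined by multistable measures, is treated in
\cite{FLiu}. We know of no other proof of the whole theorem.

Our proof rests on two observations. First, a symmetric Poisson sum is a
contraction in $L^{p}$ for every $0<p\leq 2$. Although $|y|^{-1/\alpha}$ lies in
no $L^{p}(\R)$, it lies in $L^{a}$ near $0$ and in $L^{b}$ near infinity when
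$a<\alpha<b$, and this yields every moment estimate that we need. Second, there
is no need to divide by $v-u$. The remainder $Y(t)-X(t,u)$ has small increments
near $u$, by the identity (\ref{ident}), and Kolmogorov's argument bounds its
supremum directly. As a result the H\"older conditions in $v$ that \cite{FL}
places on $\alpha'(v)$ and on $\partial f/\partial v$ are never used.

The individual tools are known. The contraction property is a Poisson form of
the inequality of von Bahr and Esseen \cite{BE}; see \cite[Theorem 4.20]{KS} for
Novikov's more general inequalities. Separating large and small jumps is
classical, and is used for multifractional stable motion in \cite{MS}. Random
signs, and a majorant like (\ref{W}), appear in \cite{FL2}. Kolmogorov's
criterion is applied to rescaled processes in \cite{FLL,FLiu}, and the
comparison of $Y$ with $X(\cdot,u)$ comes from \cite{FL} itself. We prove what we
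need of all these, and assume only textbook probability.

Section 2 reduces localisability to a bound on the remainder, and Section 3
contains the moment inequality. In Section 4 we prove the theorem, and then
consider the case $\alpha(u)=1$.

\section{Localisable processes}

We first fix notation. For a random variable $Z$ write
$\|Z\|_{L^{p}}=(\E|Z|^{p})^{1/p}$. Two processes are {\it versions} of each
other if they agree almost surely at each time. The space $C(\R)$ of continuous
functions carries the metric
$$d(x,y)=\sum_{\tau=1}^{\infty}2^{-\tau}
\min\Big\{1,\sup_{|t|\leq\tau}|x(t)-y(t)|\Big\}.$$
Replacing each supremum by the Skorohod distance on $[-\tau,\tau]$ gives a
metric $d_{S}\leq d$ on the space $D(\R)$ of c\`adl\`ag functions. The set
$C(\R)$ is closed in $D(\R)$, and $d$ and $d_{S}$ induce the same topology on it,
see \cite[Section 12]{Bil}. So continuous processes that converge in
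distribution in $D(\R)$ also do so in $C(\R)$.

Let $h>0$. A process $Y$ defined near $u$ is $h$-{\it localisable} at $u$, with
{\it local form} $Y'_{u}$, if
\begin{equation}
\frac{Y(u+rt)-Y(u)}{r^{h}}\to Y'_{u}(t)\quad(r\searrow0)\label{loc}
\end{equation}
in finite dimensional distributions. It is {\it strongly $h$-localisable} in
$C(\R)$ (resp.\ $D(\R)$) if it has a continuous (resp.\ c\`adl\`ag) version for
which (\ref{loc}) holds in distribution in that space. These are local notions.
As in \cite{FL} we are free to restrict $Y$ to a compact neighbourhood of $u$,
and we extend paths as constants beyond it.

Given a random field $X(t,v)$ with diagonal $Y(t)=X(t,t)$, put
$$R(t)=Y(t)-X(t,u),\qquad
R^{*}(r)=\sup\{|R(t)|:t\in\mathbb Q,\ |t-u|<r\}.$$
The supremum is countable, so it is almost surely unaffected by a change of
version. The following is a variant of \cite[Theorems 4.1 and 5.1]{FL}.

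\begin{prop}\label{transfer}
$(a)$ If $X(\cdot,u)$ is $h$-localisable at $u$ and $|t-u|^{-h}R(t)\to0$ in
probability as $t\to u$, then $Y$ is $h$-localisable at $u$ with the same local
form.

$(b)$ Let $X(\cdot,u)$ be strongly $h$-localisable at $u$ in $C(\R)$ (resp.\
$D(\R)$), and let $Y$ have a continuous (resp.\ c\`adl\`ag) version near $u$. If
$r^{-h}R^{*}(r)\to0$ in probability, then $Y$ is strongly $h$-localisable at $u$
in the same space, with the same local form.
\end{prop}

\begin{pf}
The rescalings (\ref{loc}) of $Y$ and of $X(\cdot,u)$ differ by
$r^{-h}R(u+rt)$. In case (a) this tends to $0$ in probability for each $t$. In
case (b), right continuity bounds it by $r^{-h}R^{*}(2\tau r)$ on
$[-\tau,\tau]$, so the distance between the two rescalings tends to $0$ in
probability, for $d$ and hence for $d_{S}$. In a separable metric space, a
perturbation that tends to $0$ in probability does not affect a limit in
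distribution \cite[Theorem 3.1]{Bil}.
\end{pf}

To bound $R^{*}$ we use Kolmogorov's criterion in quantitative form. We include
the standard argument.

\begin{lem}\label{kol}
Let $p\geq1$ and $\eta>1/p$. Let $Z$ be a process on a compact interval $I$ of
length $\ell$, with
$$\|Z(t)-Z(s)\|_{L^{p}}\leq K(|t-s|/\ell)^{\eta}\quad(s,t\in I).$$
Then $Z$ has a continuous version, for which
$\big\|\sup_{s,t\in I}|Z(t)-Z(s)|\big\|_{L^{p}}\leq cK$, where $c$ depends only
on $p$ and $\eta$.
\end{lem}

\begin{pf}
For $n\geq0$ divide $I$ into $2^{n}$ equal intervals. Let $Z_{n}$ interpolate
$Z$ linearly between their endpoints, and let $M_{n}$ be the largest of the
$2^{n}$ absolute increments. Then $\E M_{n}^{p}\leq2^{n}(K2^{-n\eta})^{p}$, so
$M=\sum_{n}M_{n}$ satisfies $\|M\|_{L^{p}}\leq K/(1-2^{1/p-\eta})$. The
oscillation of $Z_{0}$ is $M_{0}$, and $\sup_{I}|Z_{n}-Z_{n-1}|\leq M_{n}$. Thus
almost surely $Z_{n}$ converges uniformly to a continuous function with
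oscillation at most $2M$. The limit equals $Z$ at the division points, so it is
a version of $Z$ by continuity in probability.
\end{pf}

\section{Sums over Poisson processes}

Let $(E,{\cal E},m)$ be a $\sigma$-finite measure space and let $\Pi$ be a
Poisson process on $E\times\R$ with mean measure $\mu=m\times{\cal L}$, where
${\cal L}$ is Lebesgue measure. Fix sets $E_{n}\nearrow E$ of finite measure,
and put $Q_{n}=E_{n}\times[-n,n]$ and $Q_{0}=\emptyset$. As in \cite{FL}, sums
over $\Pi$ are the almost sure limits
$$\Sigma(g)=\sum_{(\X,\Y)\in\Pi}g(\X,\Y)
=\lim_{n\to\infty}\sum_{(\X,\Y)\in\Pi\cap Q_{n}}g(\X,\Y).$$
We call $g$ {\it odd} if $g(x,-y)=-g(x,y)$, and we ignore the null set
$\{y=0\}$.

\begin{lem}\label{contr}
If $0<p\leq2$ and $g\in L^{p}(\mu)$ is odd, then $\Sigma(g)$ exists and
$$\E|\Sigma(g)|^{p}\leq\int|g|^{p}\,d\mu.$$
\end{lem}

\begin{pf}
Let $Q=Q_{n}\setminus Q_{j}$, where we may suppose that $\mu(Q)>0$. The sum $S$
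of $g$ over $\Pi\cap Q$ is distributed as $\xi_{1}+\cdots+\xi_{N}$. Here $N$ is
Poisson with mean $\mu(Q)$, each $\xi_{i}$ has the law of $g$ under
$\mu|_{Q}/\mu(Q)$, and all these variables are independent
\cite[Chapter 2]{Ki}. Since $g$ is odd the $\xi_{i}$ are symmetric, so we may
multiply them by independent random signs $\epsilon_{i}$. Averaging over the
signs, and using $p/2\leq1$ in both steps,
$$\E_{\epsilon}\Big|\sum_{i\leq N}\epsilon_{i}\xi_{i}\Big|^{p}
\leq\Big(\sum_{i\leq N}\xi_{i}^{2}\Big)^{p/2}\leq\sum_{i\leq N}|\xi_{i}|^{p}.$$
Hence $\E|S|^{p}\leq\int_{Q}|g|^{p}d\mu$, and the sums over $\Pi\cap Q_{n}$ are
Cauchy in probability. By L\'evy's theorem, a series of independent terms that
converges in probability converges almost surely \cite[Chapter 4]{Ka}. So
$\Sigma(g)$ exists, and Fatou's lemma gives the bound.
\end{pf}

For measurable $\phi$ on $E$ write $\|\phi\|_{p}=(\int|\phi|^{p}dm)^{1/p}$ and
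$\|\phi\|_{a,b}=\|\phi\|_{a}+\|\phi\|_{b}$, and let
$\F_{a,b}=\{\phi:\|\phi\|_{a,b}<\infty\}$. Given $0<a<a_{1}\leq b_{1}<b<2$, put
\begin{equation}
W(y)=\big(1+a^{-2}\big|\log|y|\big|\big)
\max\big\{|y|^{-1/a_{1}},|y|^{-1/b_{1}}\big\}.\label{W}
\end{equation}
For $\beta,\beta'\in[a_{1},b_{1}]$ we have, using the mean value theorem,
\begin{equation}
|y^{<-1/\beta>}|\leq W(y),\qquad
|y^{<-1/\beta>}-y^{<-1/\beta'>}|\leq|\beta-\beta'|\,W(y).\label{mvt}
\end{equation}
Moreover, since $a/a_{1}<1<b/b_{1}$,
\begin{equation}
\int_{|y|\leq1}W(y)^{a}dy<\infty,\qquad
\int_{|y|>1}W(y)^{b}dy<\infty.\label{int}
\end{equation}

\begin{cor}\label{dom}
Let $\phi\in\F_{a,b}$ be non-negative.

$(a)$ If $g$ is measurable and odd with $|g(x,y)|\leq\phi(x)W(y)$, then
$\Sigma(g)$ exists and $\|\Sigma(g)\|_{L^{a}}\leq c\|\phi\|_{a,b}$, where $c$
depends only on $a,a_{1},b_{1},b$.

$(b)$ If $b\leq1$ then $\sum_{(\X,\Y)\in\Pi}\phi(\X)W(\Y)<\infty$ almost surely.
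\end{cor}

\begin{pf}
(a) Lemma \ref{contr} and (\ref{int}) give
\begin{equation}
\|\Sigma(g\1_{\{|y|\leq1\}})\|_{L^{a}}\leq c_{1}\|\phi\|_{a},\qquad
\|\Sigma(g\1_{\{|y|>1\}})\|_{L^{b}}\leq c_{1}\|\phi\|_{b}.\label{split}
\end{equation}
Add the two sums, noting that $\|\cdot\|_{L^{a}}$ is a quasinorm and is at most
$\|\cdot\|_{L^{b}}$.

(b) A sum of non-negative terms over $\Pi$ has the corresponding $\mu$-integral
as its mean. So by (\ref{int}), the $a$th powers of the terms with $|\Y|\leq1$
and the $b$th powers of those with $|\Y|>1$ are almost surely summable. Now use
$\ell^{p}\subset\ell^{1}$ for $p\leq1$.
\end{pf}

\section{Multistable processes}

We can now prove the theorem of Falconer and L\'evy V\'ehel. We write $f_{v}$
for the partial derivative of $f$ in its second variable.

\begin{theo}\label{main}
Let $u$ be an interior point of a closed interval $U$, let $0<a<b<2$ and let
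$\alpha:U\to(a,b)$. Let $f$ be jointly measurable with
$f(t,v,\cdot)\in\F_{a,b}$, and put
$$X(t,v)=\sum_{(\X,\Y)\in\Pi}f(t,v,\X)\,\Y^{<-1/\alpha(v)>},\qquad
Y(t)=X(t,t).$$
In the following, $k$ is a constant and the inequalities are to hold for all
$s,t,v\in U$ and $x\in E$.

$(a)$ Let $X(\cdot,u)$ be $h$-localisable at $u$. Assume that, for some
$\gamma>h$,
\begin{equation}
|\alpha(v)-\alpha(u)|\leq k|v-u|^{\gamma}\label{hal}
\end{equation}
and
\begin{equation}
\|f(t,u,\cdot)\|_{a,b}\leq k,\qquad
\|f(t,v,\cdot)-f(t,u,\cdot)\|_{a,b}\leq k|v-u|^{\gamma}.\label{ha}
\end{equation}
Then $Y$ is $h$-localisable at $u$.

$(b)$ Let $\alpha(u)<1$, let $X(\cdot,u)$ be strongly $h$-localisable at $u$ in
$C(\R)$ (resp.\ $D(\R)$), and let $Y$ have a continuous (resp.\ c\`adl\`ag)
version. Assume that, for some $\gamma>h$ and $k_{1},k_{2}\in\F_{a,b}$,
condition $(\ref{hal})$ holds and
\begin{equation}
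|f(t,u,x)|\leq k_{1}(x),\qquad
|f(t,v,x)-f(t,u,x)|\leq k_{2}(x)|v-u|^{\gamma}.\label{hb}
\end{equation}
Then $Y$ is strongly $h$-localisable at $u$ in $C(\R)$ (resp.\ $D(\R)$).

$(c)$ Let $\alpha(u)>1$ and $1/\alpha(u)<\eta\leq1$, and let $X(\cdot,u)$ be
strongly $h$-localisable at $u$ in $C(\R)$ or $D(\R)$, where $0<h<1$. Assume that
$\alpha$ is Lipschitz near $u$, that for each $t$ the function $f(t,\cdot,x)$ is
continuously differentiable for $m$-almost all $x$, and that
\begin{equation}
\begin{aligned}
\|f_{v}(t,v,\cdot)\|_{a,b}&\leq k,\\
\|f(t,u,\cdot)-f(s,u,\cdot)\|_{a,b}&\leq k|t-s|^{\eta},\\
\|f_{v}(t,v,\cdot)-f_{v}(s,v,\cdot)\|_{a,b}&\leq k|t-s|^{\eta}.
\end{aligned}\label{hc}
\end{equation}
Then $Y$ is strongly $h$-localisable at $u$ in $C(\R)$.

In each case $Y$ has the same local form at $u$ as $X(\cdot,u)$.
\end{theo}

\begin{pf}
The field exists by Corollary \ref{dom}(a), taking $a_{1}=b_{1}=\alpha(v)$. By
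H\"older's inequality $\|\phi\|_{p}\leq\max\{\|\phi\|_{a},\|\phi\|_{b}\}$ for
$a\leq p\leq b$, so the hypotheses persist, with $2k$ for $k$, when $a$ and $b$
are moved towards $\alpha(u)$. We may thus suppose that $b<1$ in (b), and that
$a>1/\eta\geq1$ in (c). Since $\alpha$ is continuous at $u$, we may then take
$U=[u-\delta,u+\delta]$ with $\delta\leq\frac12$ and
$\alpha(U)\subset[a_{1},b_{1}]\subset(a,b)$. Below, $c_{1},c_{2},\ldots$ do not
depend on $r,s,t$.

Write
$$F_{t}(x)=f(t,u,x),\quad G_{t}(x)=f(t,t,x)-f(t,u,x),\quad
w_{t}(y)=y^{<-1/\alpha(t)>}.$$
Then $R(t)=\Sigma(g_{t})$, where $g_{t}$ is the odd function
$$g_{t}=G_{t}w_{t}+F_{t}(w_{t}-w_{u}),$$
and by (\ref{mvt})
\begin{equation}
|g_{t}|\leq\big(|G_{t}|+|\alpha(t)-\alpha(u)|\,|F_{t}|\big)W.\label{gt}
\end{equation}

(a) By (\ref{hal}) and (\ref{ha}), the bracket in (\ref{gt}) has
$\|\cdot\|_{a,b}$ at most $c_{1}|t-u|^{\gamma}$. Corollary \ref{dom}(a) gives
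$\|R(t)\|_{L^{a}}\leq c_{2}|t-u|^{\gamma}$. Since $\gamma>h$, Proposition
\ref{transfer}(a) applies.

(b) By (\ref{hal}), (\ref{hb}) and (\ref{gt}),
$$R^{*}(r)\leq r^{\gamma}\sum_{(\X,\Y)\in\Pi}
\big(k_{2}(\X)+k\,k_{1}(\X)\big)W(\Y).$$
The sum is almost surely finite by Corollary \ref{dom}(b), so Proposition
\ref{transfer}(b) applies.

(c) Let $0<r\leq\delta$ and $s,t\in[u-r,u+r]$. We use the identity
\begin{equation}
g_{t}-g_{s}=(G_{t}-G_{s})w_{t}+(F_{s}+G_{s})(w_{t}-w_{s})
+(F_{t}-F_{s})(w_{t}-w_{u}).\label{ident}
\end{equation}
With $L$ a Lipschitz constant for $\alpha$ on $U$ (decreasing $\delta$ if
necessary), this and (\ref{mvt}) give
\begin{equation}
|g_{t}-g_{s}|\leq
\big(|G_{t}-G_{s}|+L|t-s|\,|F_{s}+G_{s}|+Lr|F_{t}-F_{s}|\big)W.\label{gts}
\end{equation}
Almost everywhere on $E$,
$$G_{t}-G_{s}=\int_{s}^{t}f_{v}(t,v,\cdot)\,dv
+\int_{u}^{s}\big(f_{v}(t,v,\cdot)-f_{v}(s,v,\cdot)\big)dv.$$
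As $a>1$, Minkowski's integral inequality and (\ref{hc}) give
$$\|G_{t}-G_{s}\|_{a,b}\leq k|t-s|+kr|t-s|^{\eta},$$
and likewise $\|G_{s}\|_{a,b}\leq k|s-u|$. Also
$\|F_{t}-F_{s}\|_{a,b}\leq k|t-s|^{\eta}$, so
$\|F_{s}+G_{s}\|_{a,b}\leq\|F_{u}\|_{a,b}+2k$. Applying Corollary \ref{dom}(a)
to (\ref{gts}), we obtain
$$\|R(t)-R(s)\|_{L^{a}}\leq c_{3}\big(|t-s|+r|t-s|^{\eta}\big)
\leq3c_{3}\,r\Big(\frac{|t-s|}{2r}\Big)^{\eta},$$
where the last step uses $|t-s|\leq2r\leq1$ and $\eta\leq1$. Since $\eta>1/a$ and
$R(u)=0$, Lemma \ref{kol} shows that $R$ has a continuous version on $U$ and
that
$$\|R^{*}(r)\|_{L^{a}}\leq c_{4}r=o(r^{h}).$$

Corollary \ref{dom}(a) also gives
$\|X(t,u)-X(s,u)\|_{L^{a}}\leq c_{5}|t-s|^{\eta}$. By Lemma \ref{kol},
$X(\cdot,u)$ has a continuous version, so it is strongly $h$-localisable in
$C(\R)$. Then $Y=X(\cdot,u)+R$ has a continuous version too, and Proposition
\ref{transfer}(b) applies.
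\end{pf}

Parts (a) and (b) are exactly those of \cite[Theorem 9.2]{FL}. In part (c),
\cite{FL} assumes (\ref{hc}), in a slightly stronger form, and also that
$\alpha'(v)$ and $f_{v}(t,v,x)$ are $\eta$-H\"older in $v$, the latter with a
constant whose $\F_{a,b}$ norm is bounded in $t$. Those conditions make $\alpha$
locally Lipschitz and $f(t,\cdot,x)$ continuously differentiable for almost all
$x$, so they imply ours.

The condition $h<1$ is not written in the statement of
\cite[Theorem 9.2(c)]{FL}. It is, however, used in the last step of the proof
there, and the statement is false for every $h\geq1$. To see this, take
$E=[0,1]$ with Lebesgue measure, $U=[-1,1]$, $u=0$, $\alpha\equiv\frac32$ and
$f(t,v,x)=|t|^{h}+v$. All the other hypotheses of \cite{FL} hold with $\eta=1$.
We have $X(t,v)=(|t|^{h}+v)S$ for a non-degenerate stable variable $S$, so
$X(\cdot,0)$ has local form $|t|^{h}S$. But
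$r^{-h}(Y(r)-Y(0))=(1+r^{1-h})S$, which does not converge in distribution to $S$.

It was remarked in \cite[Section 4]{FLL} that the criteria for strong
localisability leave out $\alpha(u)=1$. At such a point, splitting at $|y|=1$
lets us apply the arguments for (b) and (c) to different parts of the same sum.

\begin{prop}\label{one}
In the setting of Theorem \ref{main}, let $\alpha(u)=1$ and $0<h<1$. Assume the
hypotheses of part $(b)$ other than $\alpha(u)<1$. Assume also the Lipschitz and
differentiability conditions of part $(c)$, and that $(\ref{hc})$ holds for some
$1/b<\eta\leq1$. Then the conclusion of part $(b)$ holds.
\end{prop}

\begin{pf}
Here $a<1<b$. Shrink $U$ as before, keeping $a$ and $b$ fixed. Write
$R=R_{0}+R_{1}$, where $R_{0}$ is the sum over $|\Y|\leq1$ and $R_{1}$ is the sum
over $|\Y|>1$. For $R_{0}$ the argument for (b) needs only $a\leq1$, and gives
$R_{0}^{*}(r)=O(r^{\gamma})$ almost surely. For $R_{1}$, the estimates in (c),
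taken in the norm $\|\cdot\|_{b}$ alone, bound the bracket in (\ref{gts}) by a
constant times $r(|t-s|/2r)^{\eta}$. The second inequality of (\ref{split}) and
Lemma \ref{kol} with $p=b$ then give $\|R_{1}^{*}(r)\|_{L^{b}}=O(r)$. Since
$R^{*}\leq R_{0}^{*}+R_{1}^{*}$, Proposition \ref{transfer}(b) applies.
\end{pf}

\section{Further work}

Symmetry enters only through Lemma \ref{contr}, so it is natural to ask whether
the corresponding inequality for compensated sums would give an equally short
treatment of skewed processes. For $\alpha(u)\geq1$ the hypotheses above impose
H\"older continuity in $t$. A comparable general criterion for kernels with
jumps would need a different maximal inequality in place of Lemma \ref{kol}.

\end{document}
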